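\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\title{About the Bridgeland stability of the tangent bundle of $\mathbb{P}^n$ restricted to a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\of}{\mathcal{O}}
\newcommand{\pn}{\mathbb{P}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sab}{\sigma_{\alpha,\beta}}
\newcommand{\ab}{\mathcal{A}_\beta}
\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\pn^g$ be a smooth complex K3 surface of any Picard number, embedded by a complete linear system $|L|$. We determine the exact regions of the $(\alpha,\beta)$-plane of $L$ where the restrictions to $X$ of $T_{\pn^g}$ and $\Omega_{\pn^g}$ are Bridgeland stable. The tangent bundle is stable exactly outside one half-disc, the same for all $X$. The cotangent bundle is never destabilized, unless $X$ contains an elliptic curve of degree less than $1+\sqrt{g-1}$ or $L$ is a multiple of a polarization of degree two. We deduce that $T_{\pn^g}$ is stable on every curve cut on $X$ by a hypersurface of degree at least two.
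\end{abstract}

\section{Introduction}

A very ample line bundle $L$ on a smooth projective variety $X$ gives an exact sequence
\begin{equation}\label{ev}
0\longrightarrow M_L\longrightarrow H^0(X,L)\otimes\of_X\longrightarrow L\longrightarrow 0 .
\end{equation}
Up to a twist, the bundles $M_L$ and $E_L=M_L^*$ are the restrictions to $X$ of the cotangent and tangent bundles of the ambient projective space.

Their $\mu$-stability was proved for canonical curves by Paranjape and Ramanan \cite{PR} and for curves of large degree by Ein and Lazarsfeld \cite{EL}. Camere \cite{C} proved it for K3 surfaces, and for abelian surfaces with $L^2\geq 14$. It is now known for sufficiently positive $L$ in every dimension at least two \cite{ELM,Re}. Abelian varieties are treated in \cite{CL} and hyperk\"ahler varieties in \cite{JR}.

On a surface, however, $\mu$-stability only describes the limit $\alpha\to\infty$ of a family of Bridgeland stability conditions $\sab$, where $\alpha>0$ and $\beta\in\mathbb{R}$. On abelian surfaces the walls in this half-plane compute cohomological rank functions \cite{LR}. The rank functions of $M_L$ measure the ranks of multiplication maps, and they are equivalent to those of the ideal of a point \cite{JP}. Rojas \cite{Ro} computed the latter in Picard number one: unless $h^0(L)$ is a square there is always a wall, given by a Pell equation.

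Here we find the exact regions of stability on all embedded K3 surfaces, where the answer is quite different. Throughout the paper $X$ is a smooth complex K3 surface and $L$ is very ample, with
\[ d=L^2=2g-2,\qquad h^0(L)=g+1,\qquad g\geq 3 .\]
We denote by $e$ the least degree of a smooth elliptic curve on $X$. Thus $e\geq3$, and we put $e=\infty$ if there is no such curve. Slopes are normalized so that $\mu(L)=1$; hence $\mu(E_L)=1/g$ and $\mu(M_L)=-1/g$.

We bound the subsheaves of these bundles in Section \ref{sub} and describe their possible destabilizing objects in Section \ref{stab}. In Section \ref{tan} we prove that the behaviour of $E_L$ does not depend on the surface.

\begin{teo}\label{t1}
Let $\alpha>0$ and $\beta<1/g$. Then $E_L$ is $\sab$-stable if and only if $\alpha^2+\beta^2+\beta>0$.
\end{teo}

Section \ref{cot} contains the main result.

\begin{teo}\label{t2}
Let $\alpha>0$ and $\beta<-1/g$.
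\begin{enumerate}
\item If $L=mH$ with $H^2=2$, then $M_L$ is $\sab$-stable if and only if
\[\alpha^2+\Big(\beta+\frac1m\Big)\Big(\beta+\frac{m+1}{m^2-m+1}\Big)>0 .\]
\item If $(e-1)^2\leq g-2$, then $M_L$ is $\sab$-stable if and only if
\[(ge-d)(\alpha^2+\beta^2)+d\beta+e>0 .\]
\item In all other cases $M_L$ is $\sab$-stable for every such $(\alpha,\beta)$.
\end{enumerate}
The first two cases exclude each other, and in each of them the inequality fails on a non-empty half-disc.
\end{teo}

For instance, if $X$ has Picard number one and the ample generator has square at least $4$, then every very ample $L$ falls in the third case.

In Section \ref{cur} we combine the two theorems to obtain a sharp restriction theorem.

\begin{teo}\label{t3}
Let $C\subset X$ be a curve, possibly reducible or non-reduced, whose class is $tL$ with $t\in\mathbb{Q}$. If $e=3$, assume that $t$ is an integer. Then $(T_{\pn^g})_{|C}$ is stable if and only if $t>1$, that is, if and only if $C$ does not lie in a hyperplane.
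\end{teo}

The general effective restriction theorems \cite{La,F} give this only for $t$ above a bound which grows with $g$. The method of deducing restriction theorems from wall-crossing is due to Feyzbakhsh \cite{F}; the new input is the exact position of the walls. The possible counterpart of Theorem \ref{t2} for Frobenius pull-backs is not proved here, and we state it as a question in Section \ref{cot}.

\section{Subsheaves of $M_L$ and $E_L$}\label{sub}

We write $\deg F=c_1(F).L$ and $\mu(F)=\deg F/(d\cdot\rk F)$. By Saint-Donat \cite{SD}, a non-zero effective divisor $D$ such that $|D|$ has no fixed component is of one of the following types:
\begin{itemize}
\item $D\sim k\Gamma$ with $\Gamma$ a smooth elliptic curve, and $h^0(D)=k+1$;
\item $D^2\geq2$, $h^0(D)=D^2/2+2$, and the general member of $|D|$ is a smooth irreducible curve of genus $D^2/2+1$.
\end{itemize}
The first assertion of the next lemma is a form of Green's vanishing theorem \cite{G}. Its use for syzygy bundles goes back to Coand\u{a} \cite{Co}.

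\begin{lem}\label{green}
Let $I\subset M_L$ be a subsheaf of rank $j\geq1$. There is a divisor $D$ such that $|D|$ has no fixed component, $h^0(D)\geq j+1$ and $\deg I\leq-D.L$. Consequently either $\mu(I)\leq -e/d$, or $D^2\geq\max(2,2j-2)$ and
\begin{equation}\label{big}
-\mu(I)\geq\frac{D.L}{jd}\geq\frac{\sqrt{D^2/2}}{j\sqrt{g-1}} .
\end{equation}
\end{lem}
\textbf{Proof.} Let $S$ be the saturation of $I$ in $H^0(L)\otimes\of_X$; it is contained in $M_L$. The quotient $G=(H^0(L)\otimes\of_X)/S$ is torsion-free of rank $a=g+1-j$. Put $\of_X(D)=\det G$. Then $\deg I\leq\deg S=-D.L$. Since $G$ is globally generated and is locally free outside a finite set, $|D|$ has no fixed component.

General elements $w_1,\dots,w_{a-1}$ of $H^0(L)$ are linearly independent in the fibres of $G$ outside a finite set. Suppose that $v\in H^0(L)$ satisfies $w_1\wedge\dots\wedge w_{a-1}\wedge v=0$ in $H^0(D)$. Then $v=\sum f_iw_i$ in $G$, where the $f_i$ are regular outside a finite set and hence constant. So $v-\sum f_iw_i$ lies in $H^0(S)\subset H^0(M_L)=0$. This gives $h^0(D)\geq(g+1)-(a-1)=j+1$.

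If $D\sim k\Gamma$, then $k\geq j$ and $D.L\geq je$. Otherwise $D^2\geq\max(2,2j-2)$, and (\ref{big}) follows from the Hodge index inequality $(D.L)^2\geq d\,D^2$.\qed

\begin{cor}\label{cliff}
Every subsheaf $I\subset E_L$ of rank $j$ with $0<j<g$ has $\deg I\leq 2j-2$.
\end{cor}
\textbf{Proof.} We may assume that $I$ is saturated. Then $(E_L/I)^*\subset M_L$ has rank $g-j$ and degree $\deg I-d$. Let $D$ be the divisor attached to it by Lemma \ref{green}. It suffices to prove that $D.L\geq2(g-j)$. This is clear if $D.L\geq d$. If $D.L<d$, then $H^0(D-L)=0$, so $H^0(D)$ injects into the sections of $\of_X(D)$ on a smooth hyperplane section. Clifford's theorem then gives $D.L\geq 2(h^0(D)-1)\geq2(g-j)$.\qed\\

Since $(2j-2)/j<(2g-2)/g$, we recover Camere's theorem that $E_L$ and $M_L$ are $\mu$-stable.

\section{Some results on stability conditions}\label{stab}

For $F\in D^b(X)$ we put
\[ r(F)=\rk F,\qquad c(F)=\frac{c_1(F).L}{d},\qquad s(F)=\frac{2\,\ch_2(F)}{d}.\]
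Let $\ab\subset D^b(X)$ be the abelian category of complexes with cohomology in degrees $-1$ and $0$ such that $\mathcal{H}^{-1}$ is torsion-free with $\mu_{\max}\leq\beta$ and $\mathcal{H}^0$ has $\mu_{\min}>\beta$. Here torsion sheaves have slope $+\infty$. For $0\neq F\in\ab$ we put
\[\nu(F)=\frac{s(F)-(\alpha^2+\beta^2)\,r(F)}{c(F)-\beta\, r(F)},\]
with the value $+\infty$ if the denominator vanishes. This equals $2(\nu_{\alpha,\beta}+\beta)$, where $\nu_{\alpha,\beta}$ is the usual tilt slope, so it defines the same stable objects.

For all $\alpha>0$ and $\beta\in\mathbb{R}$ these data define a Bridgeland stability condition $\sab$ (see \cite{Br,AB} and \cite[Theorem 6.10]{MS}). In particular, Harder--Narasimhan and Jordan--H\"older filtrations exist, stable objects are simple, and an object of $\ab$ with $r=c=s=0$ is zero.

We use the plane picture of Li and Zhao \cite{LZ}. If $r(F)\neq0$, set
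\[\mu(F)=\frac{c(F)}{r(F)},\qquad \tau(F)=\frac{s(F)}{r(F)},\qquad \delta(F)=\mu(F)^2-\tau(F),\]
and $\Pi(F)=(\mu(F),\tau(F))$. Then $\nu(F)$ is the slope of the line joining $P=(\beta,\alpha^2+\beta^2)$ to $\Pi(F)$. Equivalently,
\begin{equation}\label{nu}
\nu(F)=2\beta+a-\frac{\delta(F)+\alpha^2}{a},\qquad\text{where } a=\mu(F)-\beta .
\end{equation}
For $\mu>\beta$ and $\delta\geq0$ this is strictly increasing in $\mu$ and strictly decreasing in $\delta$. From (\ref{ev}) we get
\[\Pi(E_L)=\Big(\frac1g,-\frac1g\Big),\qquad \Pi(M_L)=\Big(-\frac1g,-\frac1g\Big),\]
\[\delta(E_L)=\delta(M_L)=\frac{g+1}{g^2}=\frac{1-g^{-2}}{g-1}.\]

Suppose that $\beta<\mu(F)<\mu(V)$, and let $\lambda$ be the slope of the line through $\Pi(F)$ and $\Pi(V)$. Then $\nu(V)$ is a weighted average of $\nu(F)$ and $\lambda$, with positive weights. Hence
\begin{equation}\label{line}
\nu(F)\geq\nu(V)\iff\nu(V)\geq\lambda\iff P\text{ lies on or below this line.}
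\end{equation}

In the rest of this section $V$ is $E_L$ or $M_L$, and $\beta<\mu(V)$. Since $V$ is $\mu$-stable, it lies in $\ab$.

\begin{lem}\label{conv}
Let $F$ be a line bundle with $\mu(F)>\beta$, $\nu(F)\geq\nu(V)$ and $\mathrm{Hom}(F,V)\neq0$. Then $V$ is not $\sab$-stable.
\end{lem}
\textbf{Proof.} Let $B\subset F$ be the first Harder--Narasimhan factor of $F$ in $\ab$. It is a sheaf, and $\nu(B)\geq\nu(V)$. A non-zero map $F\to V$ is injective as a map of sheaves, so the composition $B\to V$ is non-zero. Its image in $\ab$ has slope at least $\nu(B)$. If $V$ were stable, this image would be $V$, and $B\to V$ would be surjective as a map of sheaves. This is impossible, because it factors through $F$.\qed

\begin{pro}\label{des}
Suppose that $V$ is not $\sab$-stable. Then there is a torsion-free sheaf $A$ of rank $r$, with $1\leq r<g$, and a surjection from $A$ onto a non-zero subsheaf $I\subset V$, such that
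\[\beta<\mu(A)\leq\mu(I)<\mu(V),\qquad \delta(A)\geq\frac{1-r^{-2}}{g-1},\qquad \nu(A)\geq\nu(V).\]
\end{pro}
\textbf{Proof.} Choose a stable proper subobject $A\subset V$ in $\ab$ with $\nu(A)\geq\nu(V)$, and let $Q$ be the quotient. Taking cohomology sheaves, we see that $A$ is a sheaf and that there is an exact sequence
\[0\longrightarrow\mathcal{H}^{-1}(Q)\longrightarrow A\longrightarrow I\longrightarrow0\]
with $0\neq I\subset V$. Thus $A$ is torsion-free of rank $r\geq1$. We have $\mu(A)>\beta$, while $\mathcal{H}^{-1}(Q)$ is zero or has slope at most $\beta$. Hence $\mu(A)\leq\mu(I)\leq\mu(V)$.

Since $A$ is simple, Serre duality and Riemann--Roch give Mukai's inequality
\[2\geq\chi(A,A)=2r^2+2r\,\ch_2(A)-c_1(A)^2 .\]
By the Hodge index theorem $c_1(A)^2\leq d\,c(A)^2$. So $dr^2\delta(A)\geq2r^2-2$, which is the stated bound on $\delta(A)$.

Suppose that $r\geq g$. Then $\delta(A)\geq\delta(V)$ and $\mu(A)\leq\mu(V)$. Since $\nu(A)\geq\nu(V)$, formula (\ref{nu}) forces equality in both, and hence $r=g$. Then $r(Q)=c(Q)=s(Q)=0$, so $Q=0$, a contradiction. Therefore $\rk I\leq r<g$, and $\mu(I)<\mu(V)$ by $\mu$-stability.\qed

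\section{About the tangent bundle}\label{tan}

\textbf{Proof of Theorem \ref{t1}.} The line through $\Pi(\of_X)=(0,0)$ and $\Pi(E_L)$ is $\tau=-\mu$. If $\alpha^2+\beta^2+\beta\leq0$, then $\beta<0$ and $P$ lies on or below this line. Since $H^0(E_L)\neq0$, (\ref{line}) and Lemma \ref{conv} show that $E_L$ is not stable.

Now assume that $\alpha^2+\beta^2+\beta>0$ and that $E_L$ is not stable. Take $A$, $I$ and $r$ as in Proposition \ref{des}. Let $\ell$ be the affine function whose graph joins $P$ to $\Pi(E_L)$. Since $P$ is above the line $\tau=-\mu$, we have $\ell(z)>-z$ for all $z<1/g$. The inequality $\nu(A)\geq\nu(E_L)$ then gives
\begin{equation}\label{above}
\tau(A)\geq\ell(\mu(A))>-\mu(A).
\end{equation}
The concave function $\ell(z)-z^2$ is positive at $z=\beta$ and at $z=0$. If $\mu(A)\leq0$, it is therefore positive at $\mu(A)$, and (\ref{above}) gives $\delta(A)<0$, which is false. So $\mu(A)>0$.

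Put $u=(1-1/r)/(g-1)$. Since $\rk I\leq r$, Corollary \ref{cliff} gives $\mu(A)\leq\mu(I)\leq u$. Since $r<g$, we have $u\leq1/r$. By (\ref{above}),
\[\delta(A)<\mu(A)^2+\mu(A)\leq u(1+u)\leq u\Big(1+\frac1r\Big)=\frac{1-r^{-2}}{g-1}.\]
This contradicts Proposition \ref{des}.\qed

\section{About the cotangent bundle}\label{cot}

We begin with some numerical facts. Put
\[x=-\mu(M_L)+\sqrt{\delta(M_L)}=\frac1{\sqrt{g+1}-1},\qquad h(r)=\frac{\sqrt{r-1}+\sqrt{r^2-1}}{r}.\]
Then $0<x\leq1$ and
\begin{equation}\label{x}
x\sqrt{g+1}=1+x,\qquad x(g-1)=\sqrt{g+1}+1-x,\qquad x\sqrt{g-1}=h(g).
\end{equation}
In the variable $z=1/r$ we have $h=\sqrt{z-z^2}+\sqrt{1-z^2}$. This function is strictly concave, with its maximum at $z=1/3$. Hence $h(r)\leq h(3)=\sqrt2$ for all $r\geq1$, and $h$ is decreasing for $r\geq3$. Moreover $h(2)>1.36>h(6)$.

Next we claim that
\begin{equation}\label{ell}
\frac ed<\frac x2\iff (e-1)^2\leq g-2 .
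\end{equation}
By (\ref{x}), the left side says that $e-1<\sqrt{g+1}-x$, that is, $(e-1)^2<g-2+(1-x)^2$. For $g\geq4$ we have $0<(1-x)^2<1$, which proves the claim. For $g=3$ both sides are false, because $e\geq3$.

\begin{lem}\label{end}
Let $A$ be a sheaf of positive rank with $\beta<\mu(A)<\mu(M_L)$, $\delta(A)\geq0$ and $\nu(A)\geq\nu(M_L)$. Then
\begin{equation}\label{key}
-\mu(A)+\sqrt{\delta(A)}<x .
\end{equation}
\end{lem}
\textbf{Proof.} Put $a=\mu(A)-\beta$ and $b=\mu(M_L)-\beta$, so that $0<a<b$. Put $v=a-\sqrt{\delta(A)}$ and $w=b-\sqrt{\delta(M_L)}$. If (\ref{key}) fails, then $v\leq w\leq b$. The function $2z-z^2/b$ is increasing for $z\leq b$, so (\ref{nu}) gives
\begin{align*}
\nu(A)-2\beta=2v-\frac{v^2+\alpha^2}{a}&<2v-\frac{v^2+\alpha^2}{b}\\
&\leq2w-\frac{w^2+\alpha^2}{b}=\nu(M_L)-2\beta ,
\end{align*}
a contradiction.\qed\\

\textbf{Proof of Theorem \ref{t2}.} We first exhibit the two walls.

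In case 1 we have $g=m^2+1$, and we take $F=\of_X(-H)$. The line through $\Pi(F)=(-1/m,1/m^2)$ and $\Pi(M_L)$ has equation and slope
\[\tau=\mu^2-\Big(\mu+\frac1m\Big)\Big(\mu+\frac{m+1}{m^2-m+1}\Big),\qquad \lambda_1=-\frac{2m^2+1}{m(m^2-m+1)} .\]
In case 2 we take $F=\of_X(-\Gamma)$, with $\Gamma$ a smooth elliptic curve of degree $e$. The line through $\Pi(F)=(-e/d,0)$ and $\Pi(M_L)$ has equation and slope
\[(ge-d)\tau+d\mu+e=0,\qquad \lambda_2=-\frac{d}{ge-d} .\]
In case $i$, the inequality of the statement says that $P$ is above the line, that is, $\nu(M_L)<\lambda_i$. It fails on a half-disc contained in $\{\beta<\mu(F)\}$. This half-disc is clearly non-empty in case 1. In case 2 it is non-empty if $d^2>4e(ge-d)$, and this follows from (\ref{ell}), because $x$ is the positive root of $gz^2-2z-1$.

In both cases $F^*$ has two independent sections $s_0,s_1$, and $L\otimes F$ has a non-zero section $u$. In case 2 the latter follows from Riemann--Roch, since $e<d/2$ by (\ref{ell}). Then $s_0u\otimes s_1-s_1u\otimes s_0$ is a non-zero section of $M_L\otimes F^*$. By (\ref{line}) and Lemma \ref{conv}, $M_L$ is not stable on the half-disc.

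In case 1 every elliptic curve $\Gamma$ has $\Gamma.H\geq2$. Indeed, if $\Gamma.H=1$, then $H-2\Gamma$ would be a class of square $-2$ orthogonal to the ample class $H$. So $e\geq2m$, which excludes case 2.\\

Conversely, suppose that $M_L$ is not stable at $(\alpha,\beta)$. We must show that case $i$ holds for $i=1$ or $i=2$, and that $\nu(M_L)\geq\lambda_i$. Take $A$, $I$ and $r$ as in Proposition \ref{des}. If $r=1$, we replace $A=I$ by its double dual. This is still a subsheaf of $M_L$, it has the same slope, $\nu$ does not decrease, and $\delta\geq0$ by the Hodge index theorem. So (\ref{key}) holds in all cases. Let $j\leq r$ be the rank of $I$, and let $D$ be the divisor given by Lemma \ref{green}.

The proof is complete as soon as we know that
\begin{equation}\label{goal}
-\mu(A)\geq\frac ed\qquad\text{and}\qquad\sqrt{\delta(A)}\geq\frac ed .
\end{equation}
Indeed, (\ref{key}) then gives $e/d<x/2$, so we are in case 2. The line bundle $\of_X(-\Gamma)$ has $\mu=-e/d$ and $\delta=(e/d)^2$. Hence $\nu(\of_X(-\Gamma))\geq\nu(A)\geq\nu(M_L)$ by (\ref{nu}), and $\nu(M_L)\geq\lambda_2$ by (\ref{line}).

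\begin{itemize}
\item Suppose that $r\geq2$. We first exclude $D^2>0$. The sequence $\sqrt{\max(1,j-1)}/j$ is decreasing, so in that case (\ref{big}) gives
\[-\mu(A)\sqrt{g-1}\geq\frac{\sqrt{r-1}}r .\]
Together with the bound on $\delta(A)$, (\ref{key}) and (\ref{x}), this yields $h(r)<h(g)$. Since $r<g$, we must have $r=2$ and $g\leq5$.

If $D^2\geq4$, then (\ref{big}) gives $-\mu(A)\sqrt{g-1}\geq\sqrt2/2$. If $D^2=2$, then $|D|$ contains a smooth curve of genus $2$ embedded by $L$, so $D.L\geq5$, and (\ref{big}) gives $-\mu(A)\sqrt{g-1}\geq5/(4\sqrt{g-1})\geq5/8$. Either way
\[\big(-\mu(A)+\sqrt{\delta(A)}\big)\sqrt{g-1}\geq\frac58+\frac{\sqrt3}2>\sqrt2\geq h(g),\]
which contradicts (\ref{key}).

Lemma \ref{green} therefore gives $-\mu(A)\geq e/d$. Moreover
\[\sqrt{\delta(A)}\geq\frac{\sqrt3}{2\sqrt{g-1}}>\frac x2,\]
so (\ref{key}) gives $e/d<x/2<\sqrt{\delta(A)}$. Thus (\ref{goal}) holds.

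\item Suppose that $A=\of_X(-N)$ with $N^2\leq0$. Then $\sqrt{\delta(A)}\geq-\mu(A)$, so $-\mu(A)<x/2$ by (\ref{key}). If $D^2>0$, then (\ref{big}) would give $-\mu(A)\geq1/\sqrt{g-1}>x/2$. Hence $-\mu(A)\geq e/d$, and (\ref{goal}) holds again.

\item Suppose that $A=\of_X(-N)$ with $N^2>0$, and put $k=N.L>0$. We have $N^2\leq d\,\mu(A)^2<dx^2\leq4$, so $N^2=2$. Squaring the inequality $\sqrt{\delta(A)}<x-k/d$ and using (\ref{x}), we get
\[k<x(g-1)+\frac1x=2\sqrt{g+1}-x .\]
With the Hodge index theorem this gives
\[4g-4=2d\leq k^2<4g-4x+x^2<4g .\]
A square is congruent to $0$ or $1$ modulo $4$, so there are two possibilities.
\begin{enumerate}
\item[(a)] If $k^2=2d$, then $k$ is even and $L=(k/2)N$ by the Hodge index theorem. So we are in case 1 with $H=N$, and $\nu(M_L)\geq\lambda_1$ by (\ref{line}).
\item[(b)] If $k^2=2d+1$, write $k=2a+1$, so that $g-1=a(a+1)$. The class $L-aN$ has square $0$ and degree $a>0$, hence at least two sections. Its moving part has degree at most $a<\sqrt{2d}$, so it has square $0$ and is a multiple of an elliptic curve. Thus $e\leq a$, and we are in case 2. By (\ref{line}),
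\[\nu(M_L)\geq-\frac{d+2g}{gk-d}>-\frac d{ga-d}\geq\lambda_2 ,\]
where the middle inequality comes from
\[(d+2g)(ga-d)-d(gk-d)=g(2a-3d)<0 .\]
\end{enumerate}
\end{itemize}
This covers all the possibilities.\qed\\

\textbf{Remark.} In case 3 the bundle $M_L$ stays stable down to the boundary point $\beta=-x$, where $\ch_2(M_L\otimes L^{y})=(g-1)(gy^2-2y-1)$ changes sign as a function of $y=-\beta$. This point is irrational unless $g+1$ is a square, in contrast with \cite{Ro}.

For curves, the Hilbert--Kunz multiplicity of the cone is computed from the Frobenius pull-backs of $M_L$ \cite{Bre,T}. Theorem \ref{t2} suggests the following question. If $X$ has Picard number one and is in case 3, do the Hilbert--Kunz multiplicities of the reductions modulo $p$ of its cone tend to
\[(g-1)\Big(\frac13+\int_0^x(1+2y-gy^2)\,dy\Big)=\frac{g^2-1}{3(\sqrt{g+1}-1)^2}\ ?\]
This number is the lower bound of Hanes \cite{H}. We have not been able to answer the question, because we do not control the effect of Frobenius on $\sab$-stability.

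\section{About the restriction to curves}\label{cur}

A pure one-dimensional sheaf $G$ on $X$ is called stable if $\chi(G')/\deg G'<\chi(G)/\deg G$ for every non-zero proper subsheaf $G'$, where $\deg G=c_1(G).L$ as before. For a vector bundle on an integral curve this is the usual stability. Such a sheaf lies in every $\ab$, and $\nu(G)=2\chi(G)/\deg G$ for all $(\alpha,\beta)$.

We use two symmetries of the stability conditions. Tensoring by a line bundle of class $tL$ takes $\sab$-stable objects to $\sigma_{\alpha,\beta+t}$-stable objects. The functor $R\mathcal{H}om(-,\of_X)[1]$ takes $\sab$-stable objects of finite slope to $\sigma_{\alpha,-\beta}$-stable objects (see \cite{Ma}).\\

\textbf{Proof of Theorem \ref{t3}.} Tensoring by $L$ adds the same constant to the slopes of all one-dimensional sheaves, so we may replace $T_{\pn^g}$ by $E_L$. We have $\nu((E_L)_{|C})=2/g-t$. Write $L=kH$ with $H$ primitive, so that $kt$ is an integer.

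If $t\leq1$, then $L-C$ is effective or zero, so $C$ lies in a hyperplane. The equation of this hyperplane gives a surjection $(E_L)_{|C}\to\of_C$. Since $\nu(\of_C)=-t$, the sheaf $(E_L)_{|C}$ is unstable.

Assume now that $t>1$. Then $L-C$ has negative degree, so $C$ lies in no hyperplane. Since $g\geq\max(3,k^2+1)>2k$, we have $t\geq1+1/k>1+2/g$. It follows that $t^2/4>(g+1)/g^2$, and we can choose
\[\beta=\frac1g-\frac t2,\qquad \alpha^2=\frac{t^2}4-\frac{g+1}{g^2}.\]
In $\ab$ there is an exact sequence
\begin{equation}\label{res}
0\longrightarrow E_L\longrightarrow (E_L)_{|C}\longrightarrow E_L(-C)[1]\longrightarrow0 ,
\end{equation}
and by (\ref{nu}) its outer terms both have slope $2/g-t$. We show that they are stable.

For $E_L$ this is Theorem \ref{t1}. Indeed $\nu(E_L)=2/g-t<-1$, which means that $P$ is above the line $\tau=-\mu$.

By the two symmetries, $E_L(-C)[1]$ is stable if $M_L$ is stable at the point $(\alpha,-\beta-t)=(\alpha,-1/g-t/2)$. At this point $\nu(M_L)=-t-2/g$. In case 3 of Theorem \ref{t2} there is nothing to check. In case $i=1,2$ we need $-t-2/g<\lambda_i$.
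\begin{itemize}
\item In case 1 we have $m\geq3$, because $2H$ is not very ample when $H^2=2$ (see \cite{SD}). Hence $\lambda_1>-1$.
\item In case 2 with $e\geq4$ we have $\lambda_2\geq-(g-1)/(g+1)>-1$.
\item In case 2 with $e=3$ we have $\lambda_2=-(2g-2)/(g+2)>-2$, and $t\geq2$ by hypothesis.
\end{itemize}

So $(E_L)_{|C}$ is $\sab$-semistable, and (\ref{res}) is a Jordan--H\"older filtration. A non-zero proper subsheaf $G'\subset(E_L)_{|C}$ is also a subobject in $\ab$, so $\nu(G')\leq2/g-t$. If equality held, $G'$ would be isomorphic to one of the two Jordan--H\"older factors. This is impossible, because they have rank $\pm g$ while $G'$ has rank $0$.\qed

\end{document}
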